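\documentclass[10pt,a4paper,twoside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[UKenglish]{babel}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\BMOA}{\mathit{BMOA}}
\newcommand{\VMOA}{\mathit{VMOA}}
\newcommand{\Bloch}{\mathcal{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hol}{\mathcal{H}}

\title[The three types of composition operators]
{The three types of composition operators on BMOA and $H^\infty$}
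\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Call two operators equivalent if each factors through the other. We show
that a non-compact composition operator $C_\varphi$ on $\BMOA$ is
equivalent to the identity of $\ell^\infty$ or to that of $\BMOA$, and
that a non-compact composition operator on $H^\infty$ is equivalent to
the identity of $\ell^\infty$ or to that of $H^\infty$. The dividing line
is the same for both spaces: $C_\varphi$ factors through $\ell^\infty$ if
and only if it maps the Bloch space into $\BMOA$, if and only if its
essential norm on $\BMOA$ is less than one, if and only if it extends to
an operator $L^\infty\to H^\infty$. The classification on $\BMOA$ holds
for balls of all dimensions. Moreover, on every bounded convex or
strongly pseudoconvex domain, weak compactness on $\BMOA$ implies
compactness from the Bloch space into $\BMOA$. In the disc this answers a
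question of Laitila, Nieminen, Saksman and Tylli.
\end{abstract}

\maketitle

\section{Introduction}

Write $\D$ for the open unit disc and $\T$ for its boundary, and put
$\sigma_a(z)=(a-z)/(1-\bar az)$ for $a\in\D$. An analytic function $f$ on
$\D$ has \emph{bounded mean oscillation}, $f\in\BMOA$, when
\[
  \abs{f}_*=\sup_{a\in\D}\gamma(f,a)<\infty,
  \qquad\text{where}\quad
  \gamma(f,a)=\norm{f\circ\sigma_a-f(a)}_{H^2}.
\]
We use the norm $\abs{f(0)}+\abs{f}_*$. The space $\BMOA$ lies between
the algebra $H^\infty$ of bounded analytic functions and the Bloch space
$\Bloch$, defined by $\sup_z(1-\abs{z}^2)\abs{f'(z)}<\infty$. Background
on these spaces is in \cite{Garnett,Zhu}, and on Banach spaces in
\cite{AK}.

For every analytic map $\varphi\colon\D\to\D$ the \emph{composition
operator} $C_\varphi f=f\circ\varphi$ is bounded on all three spaces.
Criteria for its compactness on $\BMOA$ were found by Bourdon, Cima and
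Matheson \cite{BCM}, Smith \cite{Smith}, and Wulan, Zheng and Zhu
\cite{WZZ}. Another one, originating in \cite{Lai1}, involves the number
\begin{equation}\label{eq:Lambda}
  \Lambda(\varphi)=\limsup_{\abs{\varphi(a)}\to1}
  \norm{\sigma_{\varphi(a)}\circ\varphi\circ\sigma_a}_{H^2}\in[0,1],
\end{equation}
taken to be $0$ if $\norm{\varphi}_\infty<1$. Laitila, Nieminen, Saksman
and Tylli \cite{LNST} proved that compactness and weak compactness on
$\BMOA$ are both equivalent to $\Lambda(\varphi)=0$, and that otherwise
$C_\varphi$ fixes a copy of $c_0$. The essential norm was later estimated
up to constants \cite{GLL}, and the dichotomy was extended to weighted
composition operators \cite{LLN} and to differences \cite{ShiZhu}.

These results leave three questions. First, what do the non-compact
composition operators look like? On the Hardy spaces $H^p$, $p<\infty$,
they display only a few kinds of behaviour, as measured by the subspaces
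they fix \cite{Rigid,ShiLi}. Second, the pseudo-hyperbolic quantity
\eqref{eq:Lambda} has a hyperbolic counterpart, which governs
$C_\varphi\colon\Bloch\to\BMOA$; see \cite{Y,CRU,CDV}. For symbols in the
subspace $\VMOA$ the corresponding vanishing conditions were shown to
agree in \cite{LNST}, and the closing remark of that paper asks for a
version for operators $\Bloch\to\BMOA$. Third, what survives in several
variables, where Littlewood's subordination principle fails and
$C_\varphi$ need not even be bounded?

We answer all three. An operator $A$ \emph{factors through} an operator
$B$ if $A=VBU$ for some bounded operators $U$ and $V$, and it factors
through a space if it factors through the identity of that space. Two
operators are \emph{equivalent} if each factors through the other.
Equivalent operators belong to exactly the same operator ideals.

\begin{theorem}\label{thm:Main}
Let $\varphi\colon\D\to\D$ be analytic.
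\begin{enumerate}
\item If $\Lambda(\varphi)=0$, then $C_\varphi$ is compact from $\Bloch$
into $\BMOA$.
\item If $0<\Lambda(\varphi)<1$, then $C_\varphi$ is bounded from
$\Bloch$ into $\BMOA$, and $C_\varphi\colon\BMOA\to\BMOA$ is equivalent
to the identity of $\ell^\infty$.
\item If $\Lambda(\varphi)=1$, then $C_\varphi$ does not map $\Bloch$
into $\BMOA$, and $C_\varphi\colon\BMOA\to\BMOA$ is equivalent to the
identity of $\BMOA$.
\end{enumerate}
\end{theorem}

Cases (ii) and (iii) are inequivalent, because $\BMOA$ has a complemented
copy of $\ell^2$ by Paley's theorem and $\ell^\infty$ has none. So there
are exactly two non-compact composition operators on $\BMOA$ up to
equivalence. They are represented by a lens map and by $(1+z)/2$.

The same threshold decides the structure of $C_\varphi$ on $H^\infty$,
although compactness there is governed by the different condition
$\norm{\varphi}_\infty<1$.

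\begin{theorem}\label{thm:Hinfty}
For an analytic map $\varphi\colon\D\to\D$ the following are equivalent:
\begin{enumerate}
\item $\Lambda(\varphi)<1$.
\item $C_\varphi$ maps $\Bloch$ into $\BMOA$.
\item $C_\varphi\colon H^\infty\to H^\infty$ extends to a bounded linear
operator $L^\infty(\T)\to H^\infty$.
\item $C_\varphi\colon H^\infty\to H^\infty$ factors through
$\ell^\infty$.
\item The identity of $H^\infty$ does not factor through
$C_\varphi\colon H^\infty\to H^\infty$.
\end{enumerate}
Every non-compact composition operator on $H^\infty$ is equivalent to the
identity of $\ell^\infty$ or to the identity of $H^\infty$.
\end{theorem}

The definitions of $\BMOA$ and $\Lambda$ make sense on the unit ball
$\B_n$ of $\C^n$, with $\sigma_a$ the standard involution exchanging $0$
and $a$.

\begin{theorem}\label{thm:Ball}
Let $\varphi\colon\B_m\to\B_n$ be holomorphic, where $m,n\ge1$. Parts
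\textup{(i)} and \textup{(ii)} of Theorem~\ref{thm:Main} hold for
$C_\varphi$ acting from the spaces on $\B_n$ into $\BMOA(\B_m)$. If
$\Lambda(\varphi)=1$, then $C_\varphi$ does not map $\Bloch(\B_n)$ into
$\BMOA(\B_m)$, and $C_\varphi\colon\BMOA(\B_n)\to\BMOA(\B_m)$ is either
unbounded or equivalent to the identity of $\BMOA(\D)$.
\end{theorem}

No regularity of $\varphi$ is assumed. Earlier work in the ball includes
\cite{LiLong} on compactness on $\BMOA$ and \cite{RU,BLT,Doubtsov} on
operators $\Bloch\to\BMOA$. To our knowledge the equivalence of weak
compactness and compactness on $\BMOA$ was not known in several
variables.

In fact we treat holomorphic maps from any K\"ahler manifold into any
bounded convex or strongly pseudoconvex domain. Section~\ref{sec:Bloch}
proves the boundedness and compactness statements by a John--Nirenberg
argument along Brownian paths. Section~\ref{sec:Weak} shows that weak
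compactness implies compactness in this generality, which includes
polydiscs and all bounded symmetric domains. In Section~\ref{sec:Id} we
show, for strongly pseudoconvex targets, that $\Lambda(\varphi)=1$ yields
a function $g$ for which $C_{g\circ\varphi}$ has a left inverse. This
completes the proofs of Theorems \ref{thm:Main} and~\ref{thm:Ball}.

The extension operator of Theorem~\ref{thm:Hinfty} is built in
Section~\ref{sec:Hinfty}, using ideas of Varopoulos \cite{Var} and Jones
\cite{Jones}. In Section~\ref{sec:Ess} we show that in the disc
$\Lambda(\varphi)$ may be replaced throughout by the essential norm of
$C_\varphi$ on $\BMOA$, or by $\limsup_m\abs{\varphi^m}_*$.

\section{Operators from the Bloch space}\label{sec:Bloch}

In Sections \ref{sec:Bloch}--\ref{sec:Id}, $M$ is a connected non-compact
K\"ahler manifold with a base point $o$, and $\varphi\colon M\to D$ is
holomorphic. Here $D\subset\C^n$ is a bounded domain which is either
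convex or strongly pseudoconvex with $C^2$ boundary. For
Theorems \ref{thm:Main} and~\ref{thm:Hinfty} it is enough to read
$M=D=\D$.

Let $(Z_t)_{t<T}$ be Brownian motion on $M$, with lifetime $T\le\infty$,
and let $\Prob_a$ and $\E_a$ refer to the starting point $a$. In
holomorphic coordinates the Laplacian is a multiple of
$\sum g^{j\bar k}\partial_j\bar\partial_k$. Hence holomorphic functions
of $Z_t$ are local martingales, and continuous plurisubharmonic functions
of $Z_t$ are local submartingales. Exhaust $M$ by smooth relatively
compact domains, with exit times $S_j\uparrow T$. For a continuous
plurisubharmonic $u\ge0$ the increasing limit
\[
  \langle u\rangle_a=\lim_{j\to\infty}\E_a\,u(Z_{S_j})
\]
is the value at $a$ of the least harmonic majorant of $u$, or $\infty$ if
there is none. For holomorphic $f$ put
$\gamma(f,a)^2=\langle\abs{f-f(a)}^2\rangle_a$ and
$\abs{f}_*=\sup_a\gamma(f,a)$. The norm $\abs{f(o)}+\abs{f}_*$ defines
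the space $\BMOA(M)$. It contains $H^\infty(M)$ and is complete by
Harnack's inequality.

Bounded domains carry their Bergman metric unless we say otherwise. On
$\B_m$ invariance then gives
$\gamma(f,a)=\norm{f\circ\sigma_a-f(a)}_{H^2}$, so we get the usual space
\cite[Ch.~5]{Zhu}. In dimension one the choice of metric affects only the
time parameter.

If $f\in\BMOA(M)$, then $f(Z_t)$ has a limit $f^*$ as $t\to T$, almost
surely and in $L^2$, and
\[
  \E_af^*=f(a),\qquad \E_a\abs{f^*-f(a)}^2=\gamma(f,a)^2.
\]
Harmonic majorants on $\D$ pull back to harmonic majorants on $M$.
Therefore
\begin{equation}\label{eq:Sub}
  \gamma(h\circ\theta,a)\le\gamma(h,\theta(a))
\end{equation}
for $h\in H^2(\D)$ and holomorphic $\theta\colon M\to\D$. In particular
$C_\theta\colon\BMOA(\D)\to\BMOA(M)$ is bounded.

On $D$ we use the pseudo-hyperbolic distance
\[
  \rho(z,b)=\sup\{\abs{g(z)}:g\colon D\to\D\text{ holomorphic},\ g(b)=0\}
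\]
and the Kobayashi distance $\tau$, normalized so that $\rho=\tanh\tau$ on
$\D$; see \cite{JP}. The function $\rho(\cdot,b)^2$ is continuous and
plurisubharmonic. The Bloch space $\Bloch(D)$ consists of the holomorphic
functions that are Lipschitz with respect to $\tau$, and
$\abs{f}_\Bloch$ denotes the Lipschitz constant. Define
\[
  \omega(a)^2=\bigl\langle\rho(\varphi,\varphi(a))^2\bigr\rangle_a,
  \qquad
  \Lambda(\varphi)=\limsup_{\varphi(a)\to\partial D}\omega(a),
\]
with $\Lambda(\varphi)=0$ if $\varphi(M)$ is relatively compact in $D$.
For balls this is \eqref{eq:Lambda}, since there
$\rho(z,b)=\abs{\sigma_b(z)}$.

\begin{theorem}\label{thm:Bloch}
If $\Lambda(\varphi)=0$, then $C_\varphi\colon\Bloch(D)\to\BMOA(M)$ is
compact. If $D$ is strongly pseudoconvex and $\Lambda(\varphi)<1$, then
it is bounded.
\end{theorem}

We need two known properties of $D$.
\begin{itemize}
\item[(D1)] For each $b\in D$ there are $s_b>0$ and an injective
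holomorphic map $F_b\colon D\to\B_n$ with $F_b(b)=0$ and
$F_b(D)\supset s_b\B_n$, such that $s=\inf_bs_b>0$. If $D$ is strongly
pseudoconvex, they can be chosen so that $s_b\to1$ as $b\to\partial D$.
\item[(D2)] For each $\xi\in\partial D$ there is a holomorphic
$h\colon D\to\D$ with $h(z)\to1$ as $z\to\xi$.
\end{itemize}
For the ball take $F_b=\sigma_b$ and $s_b=1$. In general (D1) is
\cite[Thm~1.1]{KZ} for convex domains, and \cite[Thm~1.3]{DGZ}, which
rests on \cite{DFW}, for strongly pseudoconvex ones. For (D2) use
$e^{-\ell}$, where $\ell$ is complex affine, $\ell(\xi)=0$ and
$\Re\ell>0$ on $D$, or else a peak function \cite[Ch.~VI]{Range}.

By (D2), closed $\tau$-bounded sets are compact. The contraction
properties of $\rho$ and $\tau$, applied to $F_b$ and to
$w\mapsto F_b^{-1}(s_bw)$, give
\begin{equation}\label{eq:Squeeze}
  \abs{F_b(z)}\le\rho(z,b)\le\tanh\tau(z,b)\le\abs{F_b(z)}/s_b.
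\end{equation}

Put $X_t=\varphi(Z_t)$ and
\[
  \pi_\delta(a)=\Prob_a\bigl(\tau(X_t,X_0)\ge\delta
  \text{ for some }t<T\bigr).
\]
The next lemma leads to exponential estimates in the manner of the
John--Str\"omberg theorem \cite{Strom}. It takes the place of the density
and covering arguments of \cite[Secs.~2 and~5]{LNST}.

\begin{lemma}\label{le:JN}
For all $a\in M$ and $\delta>0$,
\begin{equation}\label{eq:Doob}
  \pi_\delta(a)\le
  \biggl(\frac{\omega(a)}{s_{\varphi(a)}\tanh\delta}\biggr)^2.
\end{equation}
If $\Lambda(\varphi)<\liminf_{b\to\partial D}s_b$, then there are $R>0$
and $0<q<1$ such that $\pi_R(a)\le q$ for every $a\in M$.
\end{lemma}

\begin{proof}
Let $b=\varphi(a)$. By \eqref{eq:Squeeze}, $\tau(z,b)\ge\delta$ implies
$\rho(z,b)\ge s_b\tanh\delta$. Apply Doob's maximal inequality to the
submartingale $\rho(X_{t\wedge S_j},b)^2$ and let $j\to\infty$. This
gives \eqref{eq:Doob}.

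Under the additional hypothesis, \eqref{eq:Doob} provides a large
$\delta$, a number $q<1$ and a compact set $K\subset D$ such that
$\pi_\delta(a)\le q$ whenever $\varphi(a)\notin K$. Let $d$ exceed the
$\tau$-diameter of $K$ and put $R=d+\delta$. If $\varphi(a)\notin K$,
then $\pi_R(a)\le\pi_\delta(a)\le q$. Suppose $\varphi(a)\in K$. To get
to distance $R$ from $X_0$, the path $X_t$ must first get to distance
exactly $d$. At that time it is outside $K$, and it still has to travel
a distance $\delta$. By the strong Markov property this has probability
at most $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Bloch}]
In both cases Lemma~\ref{le:JN} supplies $R$ and $q$. Let
$Y=\sup_{t<T}\tau(X_t,X_0)$. Repeated use of the strong Markov property
gives
\begin{equation}\label{eq:Tail}
  \Prob_a(Y>kR)\le q^k,\qquad
  \Prob_a(Y>\delta+kR)\le q^k\pi_\delta(a)
\end{equation}
for all $a\in M$, $\delta>0$ and integers $k\ge0$. Thus
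$\sup_a\E_aY^2<\infty$. Since
$\abs{f(X_t)-f(X_0)}\le\abs{f}_\Bloch Y$, we have
\begin{equation}\label{eq:BlochEst}
  \gamma(f\circ\varphi,a)^2\le\abs{f}_\Bloch^2\,\E_aY^2,
\end{equation}
and $C_\varphi$ is bounded.

Now let $\Lambda(\varphi)=0$. For $0<\delta\le1$ the second estimate in
\eqref{eq:Tail} yields $\E_aY^2\le\delta^2+C\pi_\delta(a)$, where $C$
depends only on $R$ and $q$. By \eqref{eq:Doob}, $\E_aY^2\to0$ as
$\varphi(a)\to\partial D$.

By Montel's theorem it is enough to show that
$\abs{f_j\circ\varphi}_*\to0$ whenever $\abs{f_j}_\Bloch\le1$ and
$f_j\to0$ locally uniformly. Given $\varepsilon>0$, choose a compact
$K\subset D$ with $\E_aY^2\le\varepsilon$ for $\varphi(a)\notin K$. For
these $a$ we have $\gamma(f_j\circ\varphi,a)^2\le\varepsilon$ by
\eqref{eq:BlochEst}. Next use \eqref{eq:Tail} to choose $r$ with
$\E_a[Y^2;Y>r]\le\varepsilon$ for all $a$. The closed $r$-neighbourhood
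$K'$ of $K$ is compact, and for $\varphi(a)\in K$,
\[
  \gamma(f_j\circ\varphi,a)^2\le4\sup_{K'}\abs{f_j}^2+\varepsilon.
\]
Hence $\limsup_j\abs{f_j\circ\varphi}_*^2\le\varepsilon$.
\end{proof}

To apply the theorem to $\BMOA(D)$ we need an inclusion which is
classical for balls.

\begin{lemma}\label{le:Incl}
$\BMOA(D)$ is continuously contained in $\Bloch(D)$.
\end{lemma}

\begin{proof}
Fix $b\in D$ and work in the coordinates $F_b$, so that $b=0$ and
$s\B_n\subset D\subset\B_n$. The squared Bergman length of a vector $v$
at $z$ is the quotient
\[
  \sup\{\abs{dg(z)v}^2:g(z)=0,\ \norm{g}_{L^2(D)}\le1\}\big/
  \sup\{\abs{g(z)}^2:\norm{g}_{L^2(D)}\le1\},
\]
with $g$ holomorphic. Both suprema decrease when the domain grows. So on
$\frac s2\B_n$ the Laplacian is uniformly elliptic, with constants
depending only on $s$ and $n$. Harnack's inequality
\cite[Cor.~9.25]{GT}, applied to the least harmonic majorant of
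$\abs{f-f(0)}^2$, gives $\abs{f-f(0)}\le C\abs{f}_*$ on $\frac s4\B_n$.
Hence $\abs{df(0)v}\le C'\abs{f}_*\abs{v}$. As $D\subset\B_n$, the
Kobayashi length of $v$ at $0$ is at least $\abs{v}$. Since $b$ was
arbitrary, integration along curves gives
$\abs{f}_\Bloch\le C'\abs{f}_*$.
\end{proof}

\section{Weak compactness}\label{sec:Weak}

In this section we prove the converse of the compactness statement in
Theorem~\ref{thm:Bloch}. The result applies in particular to
$\mathcal X=\BMOA(D)$, and for $M=D=\D$ that case is
\cite[Thm~1]{LNST}.

\begin{theorem}\label{thm:Weak}
If $\Lambda(\varphi)>0$, then the identity of $\ell^\infty$ factors
through $C_\varphi\colon H^\infty(D)\to\BMOA(M)$. Consequently, for any
Banach space $\mathcal X$ with continuous inclusions
$H^\infty(D)\subset\mathcal X\subset\Bloch(D)$ the following are
equivalent:
\begin{enumerate}
\item $C_\varphi$ is a compact operator $\mathcal X\to\BMOA(M)$.
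\item $C_\varphi$ is a weakly compact operator $\mathcal X\to\BMOA(M)$.
\item $\Lambda(\varphi)=0$.
\end{enumerate}
\end{theorem}

We glue test functions together without increasing the supremum norm;
the constant $1$ will be essential in Section~\ref{sec:Id}. Functions
like the $p_k$ below are familiar from asymptotic interpolation in
uniform algebras \cite{GM}, and the telescoping product is a standard
device (cf.\ \cite{Pel}).

\begin{lemma}\label{le:Glue}
Suppose that $a_k\in M$ and $b_k=\varphi(a_k)\to\partial D$. After
passing to a subsequence, there are $p_k\in H^\infty(D)$ with
$\sum_k\abs{p_k}\le1$ and numbers $\varepsilon_k\to0$ with the following
property. If $\norm{g_k}_{H^\infty(D)}\le1$ for all $k$ and
$g=\sum_kp_kg_k$, then
\begin{equation}\label{eq:Glue}
  \E_{a_k}\abs{(g\circ\varphi)^*-(g_k\circ\varphi)^*}^2
  \le\varepsilon_k^2,
  \qquad \abs{g(b_k)-g_k(b_k)}\le\varepsilon_k.
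\end{equation}
\end{lemma}

\begin{proof}
We may assume that $b_k\to\xi\in\partial D$. Put $c_k=k/(k+1)$. The
convex domain $\Omega_k=\{w\in\C:\abs{w}+c_k\abs{1-w}<1\}$ contains $0$
and has $1$ on its boundary. Compose the function from (D2) with a
suitable Riemann map onto $\Omega_k$. For any prescribed $b\in D$ this
gives a holomorphic $v\colon D\to\Omega_k$ with $v(b)=0$ and $v(z)\to1$
as $z\to\xi$.

We select the subsequence, still called $(b_k)$, together with such
functions $v_k$. Once $v_1,\dots,v_{k-1}$ are known, take $b_k$ so close
to $\xi$ that $\abs{1-(v_1\cdots v_{k-1})(b_k)}<1/k$, and then take
$v_k\colon D\to\Omega_k$ as above with $v_k(b_k)=0$. Define
\[
  p_k=c_k(1-v_k)\,v_1\cdots v_{k-1}.
\]
Then $p_k(b_k)\to1$ and
$\abs{p_k}\le\abs{v_1\cdots v_{k-1}}-\abs{v_1\cdots v_k}$, so
$\sum_k\abs{p_k}\le1$. It follows that $g$ is holomorphic,
$\norm{g}_\infty\le1$, and
\[
  \abs{g-g_k}\le\abs{1-p_k}+(1-\abs{p_k})\le2\abs{1-p_k}.
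\]
Since $\abs{1-w}^2\le2\Re(1-w)$ for $\abs{w}\le1$, the first estimate in
\eqref{eq:Glue} holds with $\varepsilon_k^2=8\abs{1-p_k(b_k)}$. The
second follows from the first by the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Weak}]
Let $\Lambda(\varphi)>0$, and choose $a_k$ with
$b_k=\varphi(a_k)\to\partial D$ and $\inf_k\omega(a_k)>0$. By
\eqref{eq:Squeeze},
\begin{equation}\label{eq:Lower}
  \E_{a_k}\abs{(F_{b_k}\circ\varphi)^*}^2\ge s_{b_k}^2\,\omega(a_k)^2.
\end{equation}
So some coordinate $g_k$ of $F_{b_k}$ has
$\gamma_k=\gamma(g_k\circ\varphi,a_k)\ge c$, where $c>0$ does not depend
on $k$. Note that $g_k(b_k)=0$ and $\norm{g_k}_\infty\le1$. Apply
Lemma~\ref{le:Glue}, and discard finitely many indices so that
$\varepsilon_k\le c/2$ for all $k$. Define
$U\colon\ell^\infty\to H^\infty(D)$ and
$V\colon\BMOA(M)\to\ell^\infty$ by
\[
  U\lambda=\sum_k\lambda_kp_kg_k,\qquad
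  (Vf)_k=\gamma_k^{-2}\,\E_{a_k}\bigl[(f^*-f(a_k))\,
  \overline{(g_k\circ\varphi)^*}\,\bigr].
\]
Then $\norm{U}\le1$ and $\norm{V}\le1/c$. The term $f(a_k)$ may be
omitted, because $(g_k\circ\varphi)^*$ has mean zero. Hence
\eqref{eq:Glue}, used for the functions $\lambda_kg_k$, gives
\[
  \abs{(VC_\varphi U\lambda)_k-\lambda_k}\le\varepsilon_k/\gamma_k
  \le\tfrac12\qquad\text{for }\norm{\lambda}_\infty\le1.
\]
Thus $VC_\varphi U$ is invertible on $\ell^\infty$, which proves the
first assertion. As $\ell^\infty$ is not reflexive, (ii) implies (iii).
Theorem~\ref{thm:Bloch} shows that (iii) implies (i), and (i) clearly
implies (ii).
\end{proof}

\begin{remark}
The space $\BMOA(\D)$ has a separable predual, so it embeds into
$\ell^\infty$. Every non-compact composition operator on $\BMOA$
therefore fixes a copy of $\BMOA$, and in particular of $\ell^2$. This
can also be deduced from \cite{LNST} and Rosenthal's theorem on operators
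from $\ell^\infty$, because $\BMOA$ is a quotient of $L^\infty$. So fixed
subspaces, the invariant used in \cite{Rigid}, cannot tell cases (ii) and
(iii) of Theorem~\ref{thm:Main} apart.
\end{remark}

\section{Factorization of the identity}\label{sec:Id}

We turn to the case $\Lambda(\varphi)=1$, where a single construction
serves both $\BMOA$ and $H^\infty$.

\begin{theorem}\label{thm:Id}
Let $D$ be strongly pseudoconvex and $\Lambda(\varphi)=1$. There are a
holomorphic $g\colon D\to\D$ and a bounded operator
$L\colon\BMOA(M)\to\BMOA(\D)$, which is also bounded
$H^\infty(M)\to H^\infty(\D)$, such that
\[
  LC_\varphi C_g\,h=h\qquad\text{for all }h\in\BMOA(\D).
\]
In particular $C_\varphi$ does not map $\Bloch(D)$ into $\BMOA(M)$.
\end{theorem}

The left inverse comes from the next proposition. Its hypothesis is of
the kind that appears in Laitila's description of the isometric
composition operators on $\BMOA$ \cite{Lai2}.

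We use Fefferman's inequality for martingales, combined with Davis's
inequality \cite[Ch.~2]{Kaz}. It says that if $(U_t)$ and $(V_t)$ are
continuous $L^2$-bounded martingales and
$\E[\abs{U_\infty-U_t}^2\mid\F_t]\le1$ for all $t$, then
\begin{equation}\label{eq:Feff}
  \bigl\lvert\E[(U_\infty-U_0)\overline{V_\infty}]\bigr\rvert
  \le C\,\E\sup_t\abs{V_t}
\end{equation}
with an absolute constant $C$.

\begin{prop}\label{prop:Left}
Let $\theta\colon M\to\D$ be holomorphic. Suppose that $\theta(a_k)\to0$
and $\E_{a_k}\abs{\theta^*}^2\to1$ for some points $a_k\in M$. Then
$C_\theta\colon\BMOA(\D)\to\BMOA(M)$ has a bounded left inverse which is
also bounded $H^\infty(M)\to H^\infty(\D)$.
\end{prop}

\begin{proof}
The laws of $\theta^*$ under $\Prob_{a_k}$ converge weakly to normalized
Lebesgue measure on $\T$. Indeed, every cluster point is carried by $\T$,
and $\E_{a_k}(\theta^*)^j=\theta(a_k)^j\to0$ for $j\ge1$.

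Fix a free ultrafilter $\mathcal U$ on $\mathbb N$. For $f\in\BMOA(M)$
and $p\in C(\overline\D)$ put
\[
  [f,p]=\lim_{k\to\mathcal U}
  \E_{a_k}\bigl[(f^*-f(a_k))\,\overline{p(\theta^*)}\,\bigr],
  \qquad L_0f=\sum_{j\ge1}[f,z^j]\,z^j.
\]
Note that $[f,1]=0$ and $\abs{[f,z^j]}\le\sup_k\gamma(f,a_k)$.

Let $p$ be an analytic polynomial. We continue martingales past time $T$
by their limits. By the Markov property, the conditional variance of
$f^*$ at any time is at most $\abs{f}_*^2$. Doob's $L^2$ inequality for
the submartingale $\abs{p(\theta(Z_t))}^{1/2}$ gives
$\E_{a_k}\sup_t\abs{p(\theta(Z_t))}\le4\E_{a_k}\abs{p(\theta^*)}$. So
\eqref{eq:Feff} yields
\[
  \abs{[f,p]}\le4C\abs{f}_*\lim_k\E_{a_k}\abs{p(\theta^*)}
  =4C\abs{f}_*\norm{p}_{H^1}.
\]
By the duality between $H^1$ and $\BMOA$, the operator
$L_0\colon\BMOA(M)\to\BMOA(\D)$ is bounded.

If $f\in H^\infty(M)$, then
$\abs{[f,p]}\le2\norm{f}_\infty\norm{p}_{L^1(\T)}$ for all
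$p\in C(\overline\D)$. Thus $p\mapsto[f,p]$ is represented by a function
in $L^\infty(\T)$. Its Fourier coefficients of negative index are
$[f,\bar z^j]=0$, since $(f-f(a_k))\theta^j$ is holomorphic and vanishes
at $a_k$. Hence this function is $L_0f$, and
$\norm{L_0f}_\infty\le2\norm{f}_\infty$.

The convergence of the laws shows that $L_0(h\circ\theta)=h-h(0)$ for
polynomials $h$. As $\sup_k\abs{\theta(a_k)}<1$, \eqref{eq:Sub} gives
$\abs{[h\circ\theta,z^j]}\le C'\norm{h}_{H^2}$ for $h\in\BMOA(\D)$. By
approximation in $H^2$ the identity extends to all such $h$. The required
left inverse is
\[
  Lf=L_0f+f(o)-(L_0f)(\theta(o)). \qedhere
\]
\end{proof}

To produce a scalar function $\theta$ from $\varphi$ when $n>1$ we need
the following form of Aleksandrov's construction of inner functions
\cite{Alek}. We include the short proof.

\begin{lemma}\label{le:Inner}
Let $\mu$ be a probability measure on $\partial\B_n$. Let $\beta$ be the
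supremum of $\int\abs{G}^2\,d\mu$ over the holomorphic polynomials $G$
with $G(0)=0$ and $\abs{G}\le1$ on $\B_n$. Then $\beta=1$.
\end{lemma}

\begin{proof}
Let $W$ be a homogeneous polynomial of degree $d\ge1$ with
$\abs{W}\le1$ on $\B_n$. If $\abs{\zeta}=1$, $v\perp\zeta$ and
$\abs{v}\le1$, then $\abs{W(\zeta+wv)}\le\sqrt e$ for
$\abs{w}\le d^{-1/2}$. So the derivative of $W$ at $\zeta$ along $v$ is
at most $\sqrt{ed}$. Writing the $j$th basis vector as
$\bar\zeta_j\zeta+v$ and using Euler's identity, we obtain
\[
  \abs{d^{-1}\partial_jW(\zeta)-\bar\zeta_jW(\zeta)}\le\sqrt{e/d}.
\]
Iterating, we see that for each polynomial $Q$ in $z$ and $\bar z$ the
product $QW$ is uniformly within $O(d^{-1/2})$, on $\partial\B_n$, of a
holomorphic polynomial vanishing at $0$. The bound does not depend
on~$W$.

By Ryll and Wojtaszczyk \cite{RW}, for every $d$ there is such a $W$
whose mean square over the sphere is at least $c$, where $c>0$ depends
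only on $n$. Averaging over the unitary group shows that, after a
rotation, $\int\abs{QW}^2\,d\mu\ge c\int\abs{Q}^2\,d\mu$.

Now fix an admissible $G$ and $\eta>0$. Choose $Q$ within $\eta$ of
$1-\abs{G}$ on the sphere. Then choose $W$ as above, of large degree, and
a holomorphic polynomial $H$ with $H(0)=0$ and $\abs{H-QW}\le\eta$ on the
sphere. We have $\abs{G\pm H}\le1+2\eta$, so the parallelogram law gives
$(1+2\eta)^2\beta\ge\int(\abs{G}^2+\abs{H}^2)\,d\mu$. Letting $\eta\to0$,
we get
\[
  \beta\ge\int\abs{G}^2\,d\mu+c\int(1-\abs{G})^2\,d\mu
  \ge\int\abs{G}^2\,d\mu+c\bigl(1-\sqrt\beta\bigr)^2.
\]
Taking the supremum over $G$ shows that $\beta=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Id}]
Choose $a_k$ with $b_k=\varphi(a_k)\to\partial D$ and $\omega(a_k)\to1$.
Let $\mu_k$ be the law of $(F_{b_k}\circ\varphi)^*$ under $\Prob_{a_k}$.
We may assume that $\mu_k\to\mu$ weakly on $\overline{\B_n}$. Since
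$s_{b_k}\to1$, \eqref{eq:Lower} shows that $\mu$ is carried by the
sphere. By Lemma~\ref{le:Inner}, after passing to a subsequence there are
admissible polynomials $G_k$ with $\int\abs{G_k}^2\,d\mu_k\to1$. The
functions $g_k=G_k\circ F_{b_k}$ then satisfy
\[
  \norm{g_k}_\infty\le1,\qquad g_k(b_k)=0,\qquad
  \E_{a_k}\abs{(g_k\circ\varphi)^*}^2\to1.
\]
Pass to the subsequence given by Lemma~\ref{le:Glue}, and put
$g=\sum_kp_kg_k$ and $\theta=g\circ\varphi$. By \eqref{eq:Glue},
$\theta(a_k)\to0$ and $\E_{a_k}\abs{\theta^*}^2\to1$. The maximum
principle gives $g(D)\subset\D$, and Proposition~\ref{prop:Left}
provides~$L$.

If $C_\varphi$ mapped $\Bloch(D)$ into $\BMOA(M)$, it would be bounded by
the closed graph theorem. As $C_g\colon\Bloch(\D)\to\Bloch(D)$ is
bounded, the identity $h=LC_\varphi C_gh$ would bound the $\BMOA$ norm of
a polynomial by a constant times its Bloch norm. The polynomials
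$\sum_{k\le N}z^{2^k}$ show that this is impossible.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:Main} and \ref{thm:Ball}]
Take $M=\B_m$ and $D=\B_n$. Theorems \ref{thm:Bloch} and~\ref{thm:Id}
contain all the statements about the Bloch space.

Let $0<\Lambda(\varphi)<1$. Then $C_\varphi$ on $\BMOA(\B_n)$ factors
through $\Bloch(\B_n)$. The Bergman projection maps $L^\infty(\B_n)$ onto
$\Bloch(\B_n)$ and has a bounded linear right inverse
\cite[Ch.~3]{Zhu}, and $L^\infty(\B_n)$ is isomorphic to $\ell^\infty$
\cite[Sec.~4.3]{AK}. So $C_\varphi$ factors through $\ell^\infty$. The
reverse factorization follows from Theorem~\ref{thm:Weak}.

Let $\Lambda(\varphi)=1$ and let $C_\varphi$ be bounded on
$\BMOA(\B_n)$, as it always is for $n=1$. By \eqref{eq:Sub} the operator
$C_g\colon\BMOA(\D)\to\BMOA(\B_n)$ is bounded. So
Theorem~\ref{thm:Id} factors the identity of $\BMOA(\D)$ through
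$C_\varphi$. Conversely, $H^1(\B_n)$ is isomorphic to $H^1(\D)$ by
Wojtaszczyk's theorem \cite{Woj}. Hence its dual $\BMOA(\B_n)$ is
isomorphic to $\BMOA(\D)$, and $C_\varphi$ factors through the latter.
\end{proof}

\section{Results for $H^\infty$}\label{sec:Hinfty}

From now on $M=D=\D$. The missing part of Theorem~\ref{thm:Hinfty} is the
following.

\begin{prop}\label{prop:Ext}
If $\Lambda(\varphi)<1$, there is a bounded linear operator
$\mathcal E\colon L^\infty(\T)\to H^\infty$ with
$\mathcal Eu=u\circ\varphi$ for all $u\in H^\infty$.
\end{prop}

There is no bounded projection of $L^\infty$ onto $H^\infty$
\cite{Pel}, but there are projections that are bounded on any given
hyperbolic disc. For $b,w\in\D$ and $u\in L^\infty(\T)$ put
\[
  K_bu(w)=\int_\T\frac{1-\bar bw}{(1-\bar\zeta w)(1-\bar b\zeta)}\,
  u(\zeta)\,\abs{d\zeta},
\]
where the measure is normalized. This is analytic in $w$. If
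$u\in H^\infty$, then Cauchy's formula for $u(\zeta)/(1-\bar b\zeta)$
shows that $K_bu=u$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:Kb}
  \abs{K_bu(w)}\le
  \frac{\abs{1-\bar bw}\,\norm{u}_\infty}
       {\sqrt{(1-\abs{w}^2)(1-\abs{b}^2)}}
  =\norm{u}_\infty\cosh\tau(w,b).
\end{equation}

We follow $\varphi$ along a Brownian path and change the centre $b$ each
time the image has moved a distance $R$. The changes produce jumps, which
we remove with exponential weights like those in Jones's solution of the
$\bar\partial$-equation \cite{Jones}. The framework is Varopoulos's space
of holomorphic random variables \cite{Var}.

Let $Z$ be planar Brownian motion started at $0$, with its completed
filtration $(\F_t)$, and let $T$ be its exit time from $\D$. Let $\Hol$
be the closed subspace of $L^2(\F_\infty)$ formed by the variables
$c+\int_0^\infty H_t\,dZ_t$, where $c\in\C$, the process $H$ is
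predictable and $\E\int_0^\infty\abs{H_t}^2\,dt<\infty$. We recall its
standard properties.

\begin{lemma}\label{le:Hol}
Let $S$ be a stopping time.
\begin{enumerate}
\item If $F\in\Hol$ and $\xi$ is bounded and $\F_S$-measurable, then
$\xi\cdot(F-\E[F\mid\F_S])\in\Hol$.
\item Every $N\ge0$ in $L^2(\F_\infty)$ is the real part of some
$G\in\Hol$. Moreover $e^{-G}\in\Hol$ and
$\E[e^{-G}\mid\F_S]=\exp(-\E[G\mid\F_S])$.
\item If $F\in\Hol$ is bounded, then $\E[F\mid Z_T]=f(Z_T)$ for a unique
$f\in H^\infty$, and $\norm{f}_\infty\le\norm{F}_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The variable in (i) is $\int_0^\infty\xi1_{\{t>S\}}H_t\,dZ_t$. For (ii)
write $Z=x+iy$. It\^o's representation theorem gives
$N=\E N+\int\alpha\,dx+\int\beta\,dy$ with real $\alpha,\beta$, and we
take $G=\E N+\int(\alpha-i\beta)\,dZ$. The martingale
$G_t=\E[G\mid\F_t]$ has non-negative real part. Since
$\langle Z,Z\rangle=0$, It\^o's formula shows that $e^{-G_t}$ is a
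constant plus a stochastic integral with respect to $Z$. It is bounded,
and (ii) follows. For (iii), note that $Z_T$ is uniformly distributed on
$\T$ and that $Z_T^m=\int_0^TmZ_t^{m-1}\,dZ_t$ for $m\ge1$. Using
$\langle Z,Z\rangle=0$ again we get $\E[FZ_T^m]=0$. So the Fourier
coefficients of $f$ of negative index vanish.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Ext}]
Take $R$ and $q$ from Lemma~\ref{le:JN}. Let $X_t=\varphi(Z_t)$ for $t<T$
and $X_T=\varphi^*$. Put $T_0=0$ and
\[
  T_{k+1}=T\wedge\inf\{t\in[T_k,T):\tau(X_t,X_{T_k})\ge R\},
  \qquad A_k=\{T_k<T\}.
\]
By the strong Markov property,
\begin{equation}\label{eq:Ak}
  \Prob(A_{k+j}\mid\F_{T_k})\le q^j\,1_{A_k},\qquad j,k\ge0.
\end{equation}
So $\nu=\max\{k:T_k<T\}$ is almost surely finite, and $T_{\nu+1}=T$.
Write $b_k=X_{T_k}$. On $A_k$ we have $\tau(X_t,b_k)\le R$ for
$T_k\le t\le T_{k+1}$. In particular all the $b_k$ lie in $\D$.

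We first construct the weights, which depend only on $\varphi$. For
$k\ge1$ let
\[
  N_k=\sum_{j\ge k}1_{A_j}=(\nu-k+1)^+.
\]
By \eqref{eq:Ak}, $N_k\in L^2$ and $\E[N_k\mid\F_{T_k}]\le1/(1-q)$.
Choose $G_k\in\Hol$ with real part $N_k$, and set
\[
  w_k=\exp\bigl(\E[G_k\mid\F_{T_k}]-G_k\bigr),\qquad B=e^{1/(1-q)}.
\]
Then $\abs{w_k}\le Be^{-N_k}$, and therefore
\begin{equation}\label{eq:Weights}
  \sum_{k=1}^\nu\abs{w_k}\le B\sum_{k=1}^\nu e^{-(\nu-k+1)}\le B.
\end{equation}
By Lemma~\ref{le:Hol}(ii),
\[
  w_k-1=\exp\bigl(\E[G_k\mid\F_{T_k}]\bigr)
  \bigl(e^{-G_k}-\E[e^{-G_k}\mid\F_{T_k}]\bigr),
\]
where the first factor is bounded by $B$. So Lemma~\ref{le:Hol}(i) gives
\begin{equation}\label{eq:InH}
  \xi(1-w_k)\in\Hol\quad
  \text{for every bounded $\F_{T_k}$-measurable $\xi$.}
\end{equation}

Now let $u\in L^\infty(\T)$. Consider the random analytic functions
$u_k=K_{b_k}u$, their increments $d_k$ for $k\ge0$, and the jumps $\xi_k$
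for $k\ge1$:
\[
  d_k=1_{A_k}\bigl(u_k(b_{k+1})-u_k(b_k)\bigr),\qquad
  \xi_k=1_{A_k}\bigl(u_k(b_k)-u_{k-1}(b_k)\bigr).
\]
By \eqref{eq:Kb} both are bounded by $2\norm{u}_\infty(\cosh R)1_{A_k}$.
The function $u_k$ and the variable $\xi_k$ are $\F_{T_k}$-measurable.
It\^o's formula gives
\[
  d_k=\int_{T_k}^{T_{k+1}}u_k'(X_t)\,\varphi'(Z_t)\,dZ_t.
\]
The corresponding local martingale is bounded by \eqref{eq:Kb}, so
$d_k\in\Hol$. Define
\[
  F=u_0(b_0)+\sum_{k\ge0}d_k+\sum_{k\ge1}\xi_k(1-w_k).
\]
The $k$th terms have $L^2$ norm $O(q^{k/2})$. Together with
\eqref{eq:InH} this shows that $F\in\Hol$. On the other hand, the
increments and jumps telescope:
\begin{equation}\label{eq:Tele}
  F=u_\nu(X_T)-\sum_{k=1}^\nu\xi_kw_k.
\end{equation}
By \eqref{eq:Kb} and \eqref{eq:Weights},
$\abs{F}\le(1+2B)\norm{u}_\infty\cosh R$.

Lemma~\ref{le:Hol}(iii) now defines $\mathcal Eu\in H^\infty$ through
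$(\mathcal Eu)(Z_T)=\E[F\mid Z_T]$. The operator $\mathcal E$ is linear,
and $\norm{\mathcal E}\le(1+2B)\cosh R$. If $u\in H^\infty$, then every
$u_k$ equals $u$ and every $\xi_k$ vanishes. In that case \eqref{eq:Tele}
says that $F=u(X_T)$ is the boundary value of $u\circ\varphi$ at $Z_T$.
Hence $\mathcal Eu=u\circ\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Hinfty}]
Conditions (i) and (ii) are equivalent by Theorem~\ref{thm:Main}.
Proposition~\ref{prop:Ext} shows that (i) implies (iii), and (iii)
implies (iv) because $L^\infty(\T)$ is isomorphic to $\ell^\infty$. If
(iv) held and (v) failed, then $H^\infty$ would be isomorphic to a
complemented subspace of $\ell^\infty$. It would thus be injective, and
hence complemented in $L^\infty(\T)$, which it is not. Finally, (v)
implies (i) by Theorem~\ref{thm:Id}.

Suppose that $C_\varphi$ is not compact on $H^\infty$. By Montel's
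theorem there are points $a_k$ with $\abs{\varphi(a_k)}\to1$. Apply
Lemma~\ref{le:Glue}, assuming as we may that all
$\varepsilon_k\le\frac12$. Put $U\lambda=\sum_k\lambda_kp_k$ and
$Vf=(f(a_k))_k$. Then \eqref{eq:Glue}, with constant $g_k$, gives
$\norm{VC_\varphi U-I}\le\frac12$. So the identity of $\ell^\infty$
factors through $C_\varphi$, and the last assertion follows from the
equivalence of (iv) and~(v).
\end{proof}

\begin{remark}
Unlike Theorem~\ref{thm:Main}, Theorem~\ref{thm:Hinfty} does not extend
to maps defined on higher-dimensional balls. The map $\varphi(z)=z_1$
from $\B_2$ to $\D$ takes $\Bloch(\D)$ into $\BMOA(\B_2)$ by composition
\cite{RU}. Yet restriction to the first coordinate axis is a left inverse
of $C_\varphi\colon H^\infty(\D)\to H^\infty(\B_2)$.
\end{remark}

\section{A condition on the essential norm}\label{sec:Ess}

We finish with other ways of recognizing the three cases of
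Theorem~\ref{thm:Main}. Let $\norm{C_\varphi}_e$ be the distance from
$C_\varphi$ to the compact operators on $\BMOA$, for the norm fixed in
the introduction. It is comparable to $\limsup_m\abs{\varphi^m}_*$ by
\cite{GLL}, but an estimate up to constants cannot detect the value $1$.

\begin{theorem}\label{thm:Ess}
For an analytic map $\varphi\colon\D\to\D$ the numbers
\[
  \Lambda(\varphi),\qquad\limsup_{m\to\infty}\abs{\varphi^m}_*,\qquad
  \norm{C_\varphi}_e
\]
are all equal to $0$, all in $(0,1)$, or all equal to $1$.
\end{theorem}

\begin{proof}
Each of them vanishes exactly when $C_\varphi$ is compact
\cite{LNST,WZZ}. Let
$\kappa=\sup\{\abs{f\circ\varphi}_*:\abs{f}_*\le1\}$. The monomials $z^m$
have norm $1$ and tend weakly to $0$ in $\BMOA$. Subtracting the rank one
operator $f\mapsto f(\varphi(0))$ and using \eqref{eq:Sub}, we get
\[
  \limsup_{m\to\infty}\abs{\varphi^m}_*\le\norm{C_\varphi}_e
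  \le\kappa\le1.
\]

Suppose that $\Lambda(\varphi)<1$ but $\kappa=1$. Choose $f_k$ and $a_k$
with $\abs{f_k}_*\le1$ and $\gamma(f_k\circ\varphi,a_k)\to1$. Put
$b_k=\varphi(a_k)$ and $h_k=f_k\circ\sigma_{b_k}-f_k(b_k)$, and let
$\mu_k$ be the law of $\sigma_{b_k}(\varphi^*)$ under $\Prob_{a_k}$. By
\eqref{eq:Tail} the $\mu_k$ are carried by $\D$, and
$\mu_k\{\tau(0,\cdot)>jR\}\le q^j$. Moreover
\[
  \abs{h_k}\le\tau(0,\cdot),\qquad\norm{h_k}_{H^2}\le1,\qquad
  \int\abs{h_k}^2\,d\mu_k\to1.
\]
Along a subsequence, $h_k\to h$ locally uniformly and $\mu_k$ tends
weakly to a probability measure $\mu$ on $\D$. The uniform tail estimate
gives $\int\abs{h}^2\,d\mu=1$. As $h(0)=0$, the function $h$ is not
constant, so the Poisson integral $u$ of $\abs{h}^2$ satisfies
$u>\abs{h}^2$ throughout $\D$. But $u(\sigma_{b_k}(X_t))$ is a positive
local martingale, whence $\int u\,d\mu_k\le u(0)\le1$. It follows that
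$\int u\,d\mu\le1$, a contradiction. Thus $\Lambda(\varphi)<1$ implies
$\kappa<1$.

Suppose finally that $\Lambda(\varphi)=1$. Choose $a_k$ with
$\varphi(a_k)=r_ke^{i\alpha_k}$, $r_k\to1$ and $\omega(a_k)\to1$. As in
the proof of Proposition~\ref{prop:Left}, the laws of
$\sigma_{r_k}(e^{-i\alpha_k}\varphi^*)$ under $\Prob_{a_k}$ tend to
Lebesgue measure on $\T$. Fix $t>0$ and let
$m_k=\lfloor t/(1-r_k)\rfloor$. Then
\[
  \sigma_{r_k}(w)^{m_k}
  =\Bigl(1-(1-r_k)\frac{1+w}{1-r_kw}\Bigr)^{m_k}
  \to\exp\Bigl(-t\,\frac{1+w}{1-w}\Bigr)
\]
uniformly on compact subsets of $\overline\D\setminus\{1\}$. The limit is
unimodular on $\T\setminus\{1\}$, so
\[
  \gamma(\varphi^{m_k},a_k)^2
  =\E_{a_k}\abs{\varphi^*}^{2m_k}-r_k^{2m_k}\to1-e^{-2t}.
\]
Letting $t\to\infty$ shows that $\limsup_m\abs{\varphi^m}_*=1$.
\end{proof}

Recall that $\VMOA$ is the closure of the polynomials in $\BMOA$, and
that $C_\varphi$ acts on it when $\varphi\in\VMOA$.

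\begin{cor}
Let $\varphi\colon\D\to\D$ belong to $\VMOA$. Then
$C_\varphi\colon\VMOA\to\VMOA$ factors through $c_0$ if and only if
$\Lambda(\varphi)<1$. If $0<\Lambda(\varphi)<1$, it is equivalent to the
identity of $c_0$.
\end{cor}

\begin{proof}
If $\Lambda(\varphi)<1$, then $C_\varphi$ maps the closure of the
polynomials in $\Bloch$ boundedly into $\VMOA$, and that closure is
isomorphic to $c_0$ \cite{Lusky}. Conversely, a factorization through
$c_0$ makes the biadjoint, which is $C_\varphi$ on $\BMOA$, factor
through $\ell^\infty$. Then $\Lambda(\varphi)<1$ by
Theorem~\ref{thm:Main}. If $\Lambda(\varphi)>0$, then $C_\varphi$ fixes a
copy of $c_0$ in $\VMOA$ \cite[Sec.~3]{LNST}, and its image is
complemented by Sobczyk's theorem.
\end{proof}

\begin{remark}
For univalent $\varphi$ we have $\Lambda(\varphi)=1$ exactly when
$\varphi(\D)$ contains hyperbolic discs of arbitrarily large radius.
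Indeed, let $\psi=\sigma_{\varphi(a)}\circ\varphi\circ\sigma_a$. If
$\psi(\D)\supset r\D$, then $\norm{\psi}_{H^2}\ge\abs{\psi'(0)}\ge r$. If
not, Beurling's projection theorem shows that $\abs{\psi}\le(1+r)/2$ on a
subset of $\T$ of measure at least $c(r)>0$.

Thus $(1+z)/2$ has $\Lambda=1$, although it touches $\T$ at a single
point. Now let $\varphi$ be a lens map, that is, $w\mapsto w^\alpha$ on
the right half-plane, $0<\alpha<1$, transferred to $\D$ by
$w=(1+z)/(1-z)$. Its image contains no large hyperbolic discs, and
$\psi=\varphi$ for every real $a$. Hence $0<\Lambda(\varphi)<1$.
\end{remark}

\end{document}
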